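# Frame exchanges and diffusive light cones: Exact nearest-neighbour Boson Sampling in linear time, and beyond logarithmic depth for random circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two exact classical algorithms for Boson Sampling with $n$ single photons in a one-dimensional nearest-neighbour circuit of depth $D$. Both allow collisions. The first uses a tree decomposition with at most $\omega$ photons per node and takes $O((n-\omega+1)\omega2^\omega+m\omega^2)$ operations for $m$ output modes. At depth $D$ this gives $O(nD4^D)$, compared with $O(n^2D^24^D+Dn^3)$ for the collision-free algorithm of Novák and García-Patrón. At $\omega=n$ it equals the Clifford and Clifford bound. The second algorithm replaces $D$ by $\sqrt D$ in the exponent when the beamsplitters are Haar random. For every $\gamma>0$ it takes $n^{1+\gamma}e^{O_\gamma(\sqrt D)}$ expected operations. Random circuits can therefore be sampled exactly in expected polynomial time up to depth $O(\log^2 n)$, even with a photon in every input.

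## I. Introduction

*Boson Sampling* [1] asks for the detection pattern of $n$ indistinguishable photons that have passed through an $m$-mode interferometer. The amplitudes are permanents, and the task is believed to be classically hard. The standard exact sampler, due to Clifford and Clifford [2], takes $O(n2^n+mn^2)$ operations. The base $2$ has recently been lowered for dense permanents [3], but the cost remains exponential in $n$.

Shallow nearest-neighbour circuits are easier. Tensor networks simulate logarithmic depth in quasi-polynomial time [4]. Using the treewidth algorithm of Cifuentes and Parrilo [5], Oh et al. [6] obtained the running time $O(mn^22^\omega\omega^2)$ for collision-free outcomes, with collisions treated in their supplement. The width $\omega$ is at most $2D$ at depth $D$.

Novák and García-Patrón [7] improved this to $O(n^22^\omega\omega^2+\omega n^3)$, the best bound known to us. Their algorithm assumes that no collisions occur. They asked whether this assumption can be removed, and whether a faster algorithm exists whose cost becomes $O(n2^n)$ at $\omega=n$. Our first result answers both questions.

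**Theorem I.1 (all circuits).** *Given a column decomposition of width $\omega$ (Definition III.1), an exact sample, collisions included, can be generated in*
$$O\big((n-\omega+1)\,\omega\,2^\omega+m\omega^2\big)$$
*operations. For a brickwork circuit of depth $D$, the cost is $O(nD4^D)$.*

For random gates one can hope to lower the exponent, because light then spreads diffusively [6, 8, 9]. Oh et al. [6] used this to sample *approximately* from widely spaced sources, by discarding small matrix entries. When a constant fraction of the inputs is occupied, that method keeps a band of width about $\sqrt{D\log n}$, so it gives polynomial time only for $D=O(\log n)$. Our second result has neither the $\sqrt{\log n}$ nor a sampling error.

**Theorem I.2 (random circuits).** *For every $\gamma>0$ there are a constant $C_\gamma$ and an algorithm that generates an exact sample from every brickwork circuit. For any fixed set of $n$ occupied inputs and $D\ge1$ layers of independent Haar-random gates, the expected number of operations is at most*
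$$n^{1+\gamma}\exp\big(C_\gamma\sqrt D\big).$$
*The expectation is over the gates and the random choices of the algorithm.*

| Circuit | Bound from [7], no collisions | This work, with collisions |
|---|---|---|
| any, depth $D$ | $O(n^2D^24^D+Dn^3)$ | $O(nD4^D)$ |
| random, $D=c\log_2n$ | $\tilde O(n^{2+2c}+n^3)$ | $O(n^{1+\gamma})$ for all fixed $c,\gamma>0$ |
| random, $D=O(\log^2n)$ | $n^{O(\log n)}$ | $n^{O(1)}$ |

### A. Informal summary

The samplers of [6, 7] add photons in a random order and traverse the whole tree for each one. We keep a complete $n$-particle sample at all times and gradually change the *measurement* that it describes. We start with a measurement in the input basis and finish with one in the output basis. Each change is confined to one tree node, so one traversal suffices. The resampling rule is a single-particle version of the gate-by-gate method of Bravyi, Gosset and Liu [10], and on a one-node tree it reduces to the rule of [2]. Our tables are indexed by input photons only, so collisions do not affect them.

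For random circuits we cut the line into cells of diffusive length. We prove that the block of the unitary joining two cells decays factorially with their distance, *in operator norm*. The proof uses the beta random walk of Barraquand and Corwin [11], whose relation to Haar brickwork circuits is explained in [12].

This decay lets us truncate a matrix product state whose bond labels are sets of photons. A related representation appears in [13]. We then construct a computable pointwise bound on the truncation error. Rejection sampling with successively refined bounds, in the manner of Devroye's series method [14], removes the error entirely.

### B. Structure of the paper

Section II fixes the model, and Section III introduces tree decompositions and their tables. Sections IV and V prove Theorems I.1 and I.2. Section VI discusses limitations and open problems. Appendices A and B prove the two lemmas used in Section V.

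## II. Boson Sampling and nearest-neighbour circuits

### A. Outcome probabilities

Let $\mathcal U$ be the $m\times m$ unitary of the interferometer. Let $V$ be the $m\times n$ submatrix formed by the occupied input columns, so that $V^\dagger V=\mathbb 1$. We write $v_i$ for its rows and $u_j$ for its columns. With $a^\dagger(u)=\sum_i u(i)\,a_i^\dagger$, the output state is
$$|\psi\rangle=\prod_{j=1}^n a^\dagger(u_j)|0\rangle .$$
An occupation pattern $s\in\mathbb N^m$ has probability $|\psi(s)|^2$, where $\psi(s)=\langle s|\psi\rangle$. We write $|s|=\sum_is_i$. Equivalently [2], one may draw $(r_1,\dots,r_n)\in[m]^n$ with probability
$$\frac1{n!}\,\big|\operatorname{per}(v_{r_1},\dots,v_{r_n})\big|^2 \tag{1}$$
and count how often each mode appears.

As in [2, 7], we count operations in exact arithmetic. Field operations, conjugation, comparisons, square roots, memory accesses and uniform random draws have unit cost. A sample is returned as the list of its occupied modes, with multiplicities.

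### B. Nearest-neighbour circuits

A *brickwork circuit* of depth $D$ has $D$ layers of $2\times2$ unitaries on pairs $(i,i+1)$. The parity of $i$ alternates between layers, and an unpaired end mode is left alone. In a *random circuit* the gates are independent and Haar distributed.

Each input reaches at most $2D$ outputs, all within distance $D$. Hence $V$ has at most $2Dn$ nonzero rows and can be computed in $O(nD^2)$ operations. Likewise, row $i$ is supported in an interval of at most $2D$ inputs, and the endpoints of this interval are non-decreasing in $i$.

## III. Tree decompositions and tables

### A. Column decompositions

We use tree decompositions of the graph in which two columns are adjacent when some row is nonzero in both (cf. [5]).

**Definition III.1.** A *column decomposition* of $V$ is a tree $T$ with a set of columns $\kappa(t)$ and a family of rows $\rho(t)$ at each node, such that:

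1. each nonzero row lies in exactly one $\rho(t)$, and is supported in $\kappa(t)$;
2. the nodes containing a given column form a non-empty connected subtree;
3. no $\kappa(t)$ is contained in the column set of a neighbouring node.

Its *width* is $\omega=\max_t|\kappa(t)|$.

Condition 3 can always be arranged by merging neighbours. We root $T$ at a node with $\omega$ columns. Every other node is then the topmost node containing some column, so
$$|T|\le n-\omega+1. \tag{2}$$

For a brickwork circuit, the row intervals of Section II B give a path with $\omega\le\min(2D,n)$. In the same way, a matrix of bandwidth $w$ has $\omega\le w$. These are the width bounds used in [7].

### B. Dynamic programming tables

We work in $\mathbb C[\zeta_1,\dots,\zeta_n]/(\zeta_1^2,\dots,\zeta_n^2)$ and identify a row vector $f$ with $\sum_jf(j)\zeta_j$. For $P=\sum_SP_S\zeta_S$, where $\zeta_S=\prod_{j\in S}\zeta_j$, define
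$$\partial_JP=\sum_{S\supseteq J}P_S\,\zeta_{S\setminus J}.$$
Then $\operatorname{per}(f_1,\dots,f_n)=\partial_{[n]}(f_1\cdots f_n)$, whether or not the rows are distinct. If $Q$ involves no variable from $J$, then $\partial_J(PQ)=(\partial_JP)Q$.

A *table* is the coefficient list of a homogeneous polynomial in at most $\omega$ variables.

**Lemma III.2.** *On a common set of at most $\omega$ variables, each of the following takes $O(\omega2^\omega)$ operations:*

*(a) computing all of $Pf_1,\ Pf_1f_2,\ \dots,\ Pf_1\cdots f_k$, for a table $P$ and $k\le\omega$ linear forms;*

*(b) multiplying two tables.*

*Proof.* (a) We have $(Pf)_J=\sum_{j\in J}f(j)P_{J\setminus j}$. The products have distinct degrees, so each set $J$ is treated at most once.

(b) The numbers $\sum_{S\cup S'=J}P_SQ_{S'}$ are obtained for all $J$ by two fast subset-sum transforms, a pointwise product and one Möbius inversion [15]. This costs $O(\omega2^\omega)$. For $|J|=\deg P+\deg Q$ the union is disjoint, so these entries are the coefficients of $PQ$. ∎

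## IV. Algorithm for shallow circuits

### A. Frames and exchanges

For a finite labelled family $F$ of row vectors, put $\Sigma(F)=\sum_{f\in F}f^\dagger f$. We call $F$ a *frame* if $\Sigma(F)=\mathbb 1$. A frame assigns to $(f_1,\dots,f_n)\in F^n$ the weight
$$p_F(f_1,\dots,f_n)=\frac1{n!}|\operatorname{per}(f_1,\dots,f_n)|^2 .$$
We say that *particle* $a$ holds the vector $f_a$. For the unit vectors $e_1,\dots,e_n$, this is the uniform distribution on their orderings. For the rows of $V$, it is (1).

**Lemma IV.1 (exchange).** *Let $\Sigma(F)=\Sigma(F')$, and let $(f_1,\dots,f_n)$ have distribution $p_{E\sqcup F}$. For $a=1,\dots,n$ in turn, if $f_a\in F$, replace it by $g\in F'$ with probability proportional to*
$$|\operatorname{per}(f_1,\dots,f_{a-1},g,f_{a+1},\dots,f_n)|^2,$$
*using the current values of the other entries. The result has distribution $p_{E\sqcup F'}$.*

*Proof.* We claim that after step $a$ the tuple has probability $|\operatorname{per}|^2/n!$ on $(E\sqcup F')^a\times(E\sqcup F)^{n-a}$. Assume this for $a-1$, and fix all entries except the $a$-th.

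By Laplace expansion, the permanent equals $gc$, where $g$ is the $a$-th entry and $c$ is a fixed column of cofactors. The total probability that this entry lies in $F$ is therefore $c^\dagger\Sigma(F)c/n!=c^\dagger\Sigma(F')c/n!$. Step $a$ redistributes this probability so that each $g\in F'$ receives $|gc|^2/n!$. Entries in $E$ are unchanged, which proves the claim. ∎

### B. Preparation

Let $S_t$ be the set of columns that $t$ shares with its parent, with $S_t=\varnothing$ at the root. Let $\mathrm{In}(t)$ be the other columns occurring in the subtree of $t$, and let $\mathrm{Out}(t)$ be all remaining columns. Put $E_t=\{e_j:j\in\kappa(t)\setminus S_t\}$.

Rows assigned to the subtree vanish on $\mathrm{Out}(t)$, and all other rows vanish on $\mathrm{In}(t)$. Since $V^\dagger V=\mathbb 1$, it follows that
$$\Sigma(\text{rows in the subtree of }t)=H_t+\sum_{j\in\mathrm{In}(t)}e_j^\dagger e_j ,$$
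where $H_t$ is positive semidefinite and supported on $S_t\times S_t$. Comparing $t$ with its children gives
$$H_t+\Sigma(E_t)=\Sigma(\rho(t))+\sum_{c\in\operatorname{ch}(t)}H_c. \tag{3}$$

We compute the $H_t$ from the leaves upward using (3). A pivoted Cholesky factorisation then gives a family $F_t$ of at most $\omega$ vectors, supported in $S_t$, with $\Sigma(F_t)=H_t$. At the root, $F_t$ is empty.

### C. The sampling algorithm

Give the particles the unit vectors in a uniformly random order. Visit the nodes depth first. On arriving at $t$, apply Lemma IV.1 to the exchange
$$F_t\sqcup E_t\ \longrightarrow\ \rho(t)\sqcup\bigsqcup_{c\in\operatorname{ch}(t)}F_c. \tag{4}$$
Equation (3) shows that the lemma applies. Every $F_c$ is introduced at the parent of $c$ and removed at $c$. The final frame therefore consists of the nonzero rows of $V$, and the final tuple has distribution (1).

It remains to compute the weights. We say that the vectors of $F_t$, $E_t$ and $\rho(t)$ are *attached* to $t$. All of them are supported in $\kappa(t)$. Each node keeps a list of the particles holding vectors attached to it. Let $Y_t$ be the product of the vectors held by those particles, and define
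$$\Phi_t=\partial_{\mathrm{In}(t)}\prod_{t'\text{ in the subtree of }t}Y_{t'},\qquad \Psi_t=\partial_{\mathrm{Out}(t)}\prod_{\text{other }t'}Y_{t'}.$$
Both are tables on $S_t$. The columns are partitioned into $\mathrm{Out}(t)$, $\kappa(t)$ and the sets $\mathrm{In}(c)$ of the children. The product rule for $\partial$ gives
$$\operatorname{per}=\partial_{\kappa(t)}\Big(\Psi_tY_t\prod_c\Phi_c\Big), \tag{5}$$
$$\Psi_c=\partial_{\kappa(t)\setminus S_c}\Big(\Psi_tY_t\prod_{c'\ne c}\Phi_{c'}\Big),\qquad \Phi_t=\partial_{\kappa(t)\setminus S_t}\Big(Y_t\prod_c\Phi_c\Big). \tag{6}$$

Suppose that $c$ is unvisited and $j\in\mathrm{In}(c)$. Then $e_j$ is the only available vector with a nonzero $j$-th coordinate. The current permanent is nonzero with probability one, so exactly one particle holds $e_j$. Hence $\Phi_c$ is simply the product of the held vectors that lie in $F_c$.

The procedure $\mathrm{Visit}(t,\Psi_t)$ is called first at the root, with $\Psi_t=1$. It has three steps.

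1. Let $f_1,\dots,f_k$ be the held vectors in $F_t\sqcup E_t$, in order of particle index. Since the permanent is nonzero, $k\le\omega$. Replace them in turn by $g_1,\dots,g_k$ from the right side of (4). By (5), a candidate $g$ for $g_a$ has weight
$$\big|\partial_{\kappa(t)}(L_a\,g\,R_a)\big|^2,\qquad L_a=\Psi_t\,g_1\cdots g_{a-1},\quad R_a=f_{a+1}\cdots f_k. \tag{7}$$
2. For each child $c$ in turn, compute $\Psi_c$ from (6), using the current tables of its siblings. Replace $\Phi_c$ by $\mathrm{Visit}(c,\Psi_c)$.
3. Return $\Phi_t$, computed from (6).

Exchanges within the subtree of $t$ do not touch particles attached elsewhere. Thus $\Psi_t$ remains valid throughout the visit.

### D. Running time asymptotic analysis

*Proof of Theorem I.1.* Correctness was shown above. Preparation costs $O(m\omega^2+|T|\omega^3)$.

In step 1 we precompute the $R_a$ and build the $L_a$ as we proceed. By Lemma III.2(a) this costs $O(\omega2^\omega)$. For each $a$ we form the cofactors $\partial_{\kappa(t)}(L_a\zeta_jR_a)$. A monomial of $L_a$ contributes at most one term to each cofactor, and the $L_a$ have distinct degrees. All cofactors together therefore cost $O(\omega2^\omega)$. Each weight (7) then costs $O(\omega)$. There are at most $|\rho(t)|+\omega|\operatorname{ch}(t)|$ candidates in each of at most $\omega$ draws.

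In steps 2 and 3 we keep a running product over the finished children and precomputed suffix products over the unvisited ones. This takes $O(1+|\operatorname{ch}(t)|)$ applications of Lemma III.2.

Summing over the tree and using $\omega^3=O(\omega2^\omega)$ gives $O(|T|\omega2^\omega+m\omega^2)$. Equation (2) yields the first bound. For a brickwork circuit, $\omega\le2D$ and only $2Dn$ rows matter, which yields the second. ∎

## V. Algorithm for random circuits

### A. Localised matrices

**Definition V.1.** The matrix $V$ is *$(\ell,A)$-localised* if its rows and columns are distributed among cells $1,\dots,N$, with at most $\ell$ rows and $\ell$ columns per cell, so that
$$\|V_{xy}\|\le(|x-y|!)^{-A}\quad\text{for all }x,y .$$
Here $V_{xy}$ is the block with rows in cell $x$ and columns in cell $y$, and $\|\cdot\|$ is the operator norm.

The inequality is automatic for $|x-y|\le1$, and no entry is required to vanish. The next two lemmas are proved in Appendices A and B respectively.

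**Lemma V.2 (approximation and envelope).** *There is an absolute constant $c_0\ge1$ with the following property. Let $B\ge20$ be an integer, let $V$ be $(\ell,2B+5)$-localised with $N$ cells, and let*
$$\Lambda\ge\Lambda_0:=\max\big(256^\ell,\lceil N^{2/B}\rceil\big).$$
*Then there are functions $\phi_\Lambda$ and $q_\Lambda\ge0$ on $\mathbb N^m$ such that, for every $s$,*
$$|\psi(s)|^2\le2q_\Lambda(s),\qquad \big||\psi(s)|^2-|\phi_\Lambda(s)|^2\big|\le4\Lambda^{1/2-B/4}q_\Lambda(s),$$
*and $\sum_sq_\Lambda(s)\le3\Lambda^3$. Both functions can be evaluated at any $s$ with $|s|=n$ in $O_B(N\Lambda^{c_0})$ operations. A pattern can be drawn with probability proportional to $q_\Lambda$ in the same expected number of operations.*

**Lemma V.3 (diffusive light cone).** *Let $A$ be a positive integer and $K\ge3$. Let $\ell$ be a multiple of $16A$ with $\ell^2\ge512Ae^{8K}D$. Cut the modes of a random circuit into consecutive cells of length $\ell$, the last possibly shorter. Then $V$ is $(\ell,A)$-localised for these cells with probability at least $1-ne^{-K\ell}$.*

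### B. Preparation

We may assume $\gamma\le1$. Fix an integer
$$B\ge\max\big(4c_0+20,\ 4(c_0+3)/\gamma\big),$$
and put $A=2B+5$.

Compute $V$, and try $\ell=16A,32A,\dots$ until cells of length $\ell$ satisfy Definition V.1. This happens at the latest when $\ell\ge D$. Each norm comparison is a test of positive semidefiniteness, so the search costs $O_\gamma(n\operatorname{poly}(D))$.

Discard the cells that contain neither a column nor a nonzero row. This can only shorten distances, so $V$ stays localised, and now $N\le(2D+1)n$.

### C. The sampling algorithm

Put $\Lambda_k=2^k\Lambda_0$. Write $\phi_k,q_k$ for the functions of Lemma V.2 at $\Lambda_k$, and set $\varepsilon_k(s)=4\Lambda_k^{1/2-B/4}q_k(s)$. Repeat the following trial until it accepts.

1. Draw $s$ with probability $q_0(s)/Z$, where $Z=\sum_s q_0(s)$. Reject if $|s|\ne n$.
2. Draw $\tau$ uniformly from $[0,2q_0(s)]$.
3. Find the first $k\ge0$ with $\big|\tau-|\phi_k(s)|^2\big|>\varepsilon_k(s)$. Accept $s$ if $\tau<|\phi_k(s)|^2$, and reject otherwise.

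When step 3 stops, it accepts exactly if $\tau<|\psi(s)|^2$. We show below that it stops almost surely. A trial therefore returns $s$ with probability $|\psi(s)|^2/(2Z)$, so the output is exact.

### D. Running time asymptotic analysis

**Theorem V.4 (localised matrices).** *Let $b=(c_0+3)\ln256$. With $A$ as above, the algorithm samples exactly from any $(\ell,A)$-localised isometry with $N$ cells in $O_\gamma(N^{1+\gamma/2}e^{b\ell})$ expected operations.*

*Proof.* Lemma V.2 gives $1/2\le Z\le3\Lambda_0^3$. A trial goes beyond level $k$ with probability at most
$$\sum_{s:\,q_0(s)>0}\frac{q_0(s)}Z\cdot\frac{2\varepsilon_k(s)}{2q_0(s)}\le24\Lambda_k^{7/2-B/4}\le24\Lambda_k^{-c_0-3/2}.$$
This tends to zero, so step 3 stops almost surely. Level $k+1$ costs $O(N\Lambda_k^{c_0})$, so the levels above zero contribute $O(N\sum_k\Lambda_k^{-3/2})=O(N)$ in expectation. One trial thus has expected cost $O(N\Lambda_0^{c_0})$.

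The trials are independent, and their expected number is $2Z\le6\Lambda_0^3$. By Wald's identity the expected total is $O(N\Lambda_0^{c_0+3})$. The choice of $B$ gives the claim. ∎

*Proof of Theorem I.2.* The preparation succeeds for every circuit, so the sample is always exact. It remains to average $e^{b\ell}$ over the gates.

Put $K=2b/\gamma\ge2b$. Let $\ell_1$ be the least multiple of $16A$ with $\ell_1^2\ge512Ae^{8K}D$ and $K\ell_1\ge\ln n$. By Lemma V.3,
$$\Pr[\ell>\ell_1+16Aj]\le e^{-16AKj}\qquad(j=0,1,\dots).$$
Hence $\mathbb E\,e^{b\ell}=O_\gamma(e^{b\ell_1})=n^{\gamma/2}e^{O_\gamma(\sqrt D)}$. Insert this and $N\le(2D+1)n$ into Theorem V.4. Powers of $D$ are absorbed into the exponential. ∎

## VI. Conclusion and future work

Exact Boson Sampling from a shallow nearest-neighbour circuit needs only one traversal of a tree decomposition, and collisions add no cost. For random gates the exponent is governed by the diffusion length, which extends expected polynomial time from depth $O(\log n)$ to depth $O(\log^2n)$.

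These results have limits. Both are stated in exact arithmetic, and we have not analysed rounding errors. The constants in Theorem I.2 are very large, so that theorem is an asymptotic statement. It also makes no use of the spacing between sources, and for widely spaced sources the approximate sampler of [6] reaches greater depths.

Depth $m$ suffices for an arbitrary $m$-mode unitary [16]. A worst-case exponent $o(D)$ would therefore give subexponential Boson Sampling for all interferometers with $m=O(n)$. Whether the worst-case base $4$ can be lowered is open. It would also be useful to extend Theorem I.1 to arbitrary decompositions of the bipartite row–column graph, and Lemma V.3 to other gate distributions.

## Appendix A: Approximation and envelope

We prove Lemma V.2. Throughout, $A=2B+5$ and $h(j)$ is the cell of column $j$.

### 1. The state on an interval

Let $I$ be a non-empty interval of cells and $\Pi_I$ the projector onto its rows. Let $d_j$ be the distance from $h(j)$ to $I$. For $S\subseteq[n]$, put
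$$|\psi_{I,S}\rangle=\prod_{j\in S}a^\dagger(\Pi_Iu_j)|0\rangle .$$

**Lemma A.1.** $\displaystyle\|\psi_{I,S}\|\le2^\ell\prod_{j\in S}(d_j!)^{-(2B+1)}$.

*Proof.* Let $E$ have columns $\big((d_j!)^{2B+1}-1\big)\Pi_Iu_j$. A block $E_{xy}$ can be nonzero only if $x\in I$ and $y$ is at distance at least $2$ from $I$. For each $r=|x-y|$ there are at most $2(r-1)$ such blocks. Each has rank at most $\ell$ and norm at most $(r!)^{-4}$.

Since $\sum_{r\ge2}2(r-1)(r!)^{-4}<1/6$, we get $\|E\|\le1/6$ and $\|E\|_1\le\ell/6$, where $\|\cdot\|_1$ is the trace norm. Thus $H=(V+E)^\dagger(V+E)-\mathbb 1$ satisfies $\|H\|\le1/2$ and $\|H\|_1\le\ell/2$.

Let $\tilde u_j$ be the columns of $V+E$, and let $\sigma_i$ be the singular values of $H$. The principal permanents $\operatorname{per}H_J$ with $|J|=k$ are diagonal entries of the symmetric power $\mathrm{Sym}^kH$ in the orthonormal Fock basis. Therefore
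$$\Big\|\prod_{j\in S}a^\dagger(\tilde u_j)|0\rangle\Big\|^2=\operatorname{per}(\mathbb 1+H)_S=\sum_{J\subseteq S}\operatorname{per}H_J\le\sum_{k\ge0}\|\mathrm{Sym}^kH\|_1=\prod_i\frac1{1-\sigma_i}.$$
On $[0,1/2]$ we have $(1-\sigma)^{-1}\le4^\sigma$, so this is at most $2^\ell$. Projecting the vector onto the states with no photon outside $I$ gives $\prod_{j\in S}(d_j!)^{2B+1}|\psi_{I,S}\rangle$. A projection cannot increase the norm. ∎

If $I$ is a single cell, at most $3\ell$ photons have $d_j\le1$, so $2^{|S|}\le8^\ell\prod_{j\in S}d_j!$. Only patterns with $|s|=|S|$ occur, and hence
$$|\langle s|\psi_{I,S}\rangle|\le16^\ell\,2^{-|s|}\prod_{j\in S}(d_j!)^{-2B}. \tag{A1}$$

### 2. Transfer matrices

Cut $x\in\{0,\dots,N\}$ lies between cells $x$ and $x+1$. A *label* at this cut is a set $L\subseteq[n]$, interpreted as the photons detected to its left. At cut $0$ we allow only $\varnothing$, and at cut $N$ only $[n]$.

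Photon $j$ crosses the cut in one of two ways:

- *rightwards*, if $h(j)\le x$ and $j\notin L$, with range $r_j=x+1-h(j)$;
- *leftwards*, if $h(j)>x$ and $j\in L$, with range $r_j=h(j)-x$.

Let $w_x(L)$ be the product of the ranges of the crossing photons. These photons determine $L$, and at most $2\ell$ photons have any given range. Hence
$$\sum_Lw_x(L)^{-2}\le\prod_{r\ge1}(1+r^{-2})^{2\ell}=\Big(\frac{\sinh\pi}\pi\Big)^{2\ell}\le16^\ell. \tag{A2}$$

Put $\theta(r)=(r!)^{2B}r^{-B}$, and rescale the labels by
$$g_x(L)=\prod_{j\text{ leftwards}}\theta(r_j)\Big/\prod_{j\text{ rightwards}}\theta(r_j).$$
For $I=(x,y]=\{x+1,\dots,y\}$ and a pattern $s$ on $I$, define
$$M_I(s)_{L,L'}=\frac{g_y(L')}{g_x(L)}\,\langle s|\psi_{I,L'\setminus L}\rangle$$
if $L\subseteq L'$, and zero otherwise. Splitting each creation operator over two adjacent intervals shows that $M_{(x,z]}=M_{(x,y]}M_{(y,z]}$. Write $M_x$ for the matrix of cell $x$, and $s_x$ for the pattern in that cell. Then
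$$\psi(s)=M_1(s_1)\cdots M_N(s_N).$$

Consider the factor that one photon contributes to $\frac{g_y(L')}{g_x(L)}\prod_{j\in L'\setminus L}(d_j!)^{-2B}$. There are four cases.

- It crosses neither cut. The factor is $1$.
- It starts in $I$ and leaves with range $r$. The factor is $1/\theta(r)\le r^{-B}$.
- It enters $I$ with range $r$ and is detected there. Then $d_j=r$, and the factor is $\theta(r)(r!)^{-2B}=r^{-B}$.
- It crosses both cuts, with ranges $r<r'$. Since $r'!\ge r!\,r'$, the factor is $\theta(r)/\theta(r')\le(rr')^{-B}$.

Lemma A.1 now gives
$$\Big(\sum_s|M_I(s)_{L,L'}|^2\Big)^{1/2}\le16^\ell\,w_x(L)^{-B}\,w_y(L')^{-B}. \tag{A3}$$
For a single cell, (A1) bounds each entry by $2^{-|s|}$ times the right side of (A3).

### 3. Truncation

Call a label *light* if $w_x(L)\le\Lambda$. By (A2), a cut has at most $16^\ell\Lambda^2\le\Lambda^3$ light labels. Let $P_x$ project onto them, and put
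$$Q_x=\mathbb 1-P_x,\qquad\eta=\Lambda^{1-B},\qquad\mu(s_x)=\Lambda^24^{-|s_x|}.$$
The assumptions on $\Lambda$ and $B$ imply
$$N\eta\le\Lambda^{1-B/2}\le\Lambda^{-9},\qquad\sum_{s_x}\mu(s_x)\le\Lambda^2(4/3)^\ell\le\Lambda^3. \tag{A4}$$

For a matrix-valued function of patterns, write $\|M\|_2^2=\sum_s\|M(s)\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. This norm is submultiplicative over adjacent intervals. From (A2), (A3) and $\Lambda\ge256^\ell$ we obtain
$$\|M_{(x,y]}\|_2\le\Lambda,\qquad\|M_{(x,y]}Q_y\|_2\le\eta\Lambda. \tag{A5}$$
The single-cell bound gives, in the same way,
$$\|M_x(s_x)\|_F^2\le\mu(s_x),\qquad\|M_x(s_x)Q_x\|_F^2\le\eta^2\mu(s_x). \tag{A6}$$

Let $G_x=P_{x-1}M_xP_x$ and $G_{(x,y]}=G_{x+1}\cdots G_y$, with $G_{(x,x]}=P_x$. Our approximation is $\phi_\Lambda=G_{(0,N]}$.

For $x<y$, substitute $P=\mathbb 1-Q$ at the interior cuts and expand. Each term is a product of matrices $M_I$, separated by projectors $Q$. By (A5),
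$$\|G_{(x,y]}\|_2\le\Lambda(1+\eta\Lambda)^N\le e\Lambda .$$
Together with the count of light labels, this shows that
$$\|G_{(x,y]}\|_2^2\le\Lambda^3\qquad\text{for all }x\le y. \tag{A7}$$

### 4. The envelope

Insert $\mathbb 1=P_x+Q_x$ at each interior cut. This gives $\psi=\sum_X\psi_X$, where $X\subseteq\{1,\dots,N-1\}$ is the set of cuts carrying $Q$. In particular $\psi_\varnothing=\phi_\Lambda$.

Call a cell *marked* if it borders a cut in $X$. There are at most $2|X|$ marked cells. The cuts outside $X$ form at most $|X|+1$ maximal runs $x,x+1,\dots,y$. Define
$$q_X(s)=\prod_{\text{marked }z}\mu(s_z)\prod_{\text{runs }x,\dots,y}\|G_{(x,y]}(s)\|_F^2,\qquad q_\Lambda=\sum_X\eta^{|X|}q_X .$$

By (A6) and submultiplicativity, $|\psi_X|\le\eta^{|X|}\sqrt{q_X}$ at every $s$. The Cauchy–Schwarz inequality and (A4) give
$$|\psi|^2\le(1+\eta)^Nq_\Lambda\le2q_\Lambda,\qquad|\psi-\phi_\Lambda|^2\le\big((1+\eta)^N-1\big)q_\Lambda\le2N\eta\,q_\Lambda .$$
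Since $|\phi_\Lambda|^2=q_\varnothing\le q_\Lambda$, it follows that
$$\big||\psi|^2-|\phi_\Lambda|^2\big|\le(1+\sqrt2)\sqrt{2N\eta}\;q_\Lambda\le4\Lambda^{1/2-B/4}q_\Lambda .$$

The factors of $q_X$ depend on disjoint sets of cells, which together cover all cells. So (A4) and (A7) give $\sum_sq_X(s)\le\Lambda^{9|X|+3}$, and therefore
$$\sum_sq_\Lambda(s)\le\Lambda^3(1+\eta\Lambda^9)^N\le3\Lambda^3 .$$

### 5. Evaluation and sampling

A light label has at most $2\ell+\log_2\Lambda$ crossing photons, each of range at most $\Lambda$. The light crossing sets are closed under taking subsets, so they can be listed by backtracking in $\Lambda^{O(1)}$ operations.

In a nonzero entry of $G_x$, every photon of $L'\setminus L$ either starts within one cell of $x$ or crosses an adjacent cut with range at least $2$. Thus $k=|L'\setminus L|\le3\ell+2\log_2\Lambda$. At most $2^{4\ell}\Lambda^2\le\Lambda^3$ patterns of the cell have this few photons. Each entry is an explicit scalar times a $k\times k$ permanent, and $2^k\le\Lambda^3$. All nonzero $G_x(s_x)$ can therefore be computed in $O_B(\Lambda^{O(1)})$ operations, with an absolute exponent. Their product gives $\phi_\Lambda(s)$.

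For $q_\Lambda$, index each cut by the pairs of light labels. At interior cuts add one further symbol, which signifies membership in $X$. Let $\iota_x=\sum_{L\text{ light}}|L,L\rangle$, and set
$$\mathcal T_x(s_x)=\begin{pmatrix}G_x(s_x)\otimes\overline{G_x(s_x)}&\eta\,\mu(s_x)\,\iota_{x-1}\\[2pt]\mu(s_x)\,\iota_x^{\mathsf T}&\eta\,\mu(s_x)\end{pmatrix},$$
omitting the extra row at cut $0$ and the extra column at cut $N$. Since $\iota^{\mathsf T}(G\otimes\overline G)\iota=\|G\|_F^2$, we have
$$q_\Lambda(s)=\mathcal T_1(s_1)\cdots\mathcal T_N(s_N).$$
These matrices have dimension at most $\Lambda^6+1$.

To sample, precompute the suffix products of the matrices $\sum_{s_x}\mathcal T_x(s_x)$, and draw $s_1,s_2,\dots$ by the chain rule. The conditional weight of $s_x$ has two parts, according to whether cell $x$ is marked. Both are non-negative, being sums of values of the functions $\eta^{|X|}q_X$. The unmarked part is supported on at most $\Lambda^3$ listed patterns. The marked part is proportional to $4^{-|s_x|}$, so it is sampled with at most $\ell$ independent geometric variables.

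Each cell therefore costs $O_B(\Lambda^{c_0})$ operations for an absolute constant $c_0$, in expectation when sampling. This proves Lemma V.2. ∎

## Appendix B: Random circuits are localised

### 1. Moments of the beta random walk

Let $\xi_{t,y}$ be independent uniform variables on $[0,1]$, called the *environment*. Given the environment, a *free walker* at site $y\in\mathbb Z$ and time $t$ steps to $y-1$ with probability $\xi_{t,y}$, and to $y+1$ otherwise.

For a walker started at $(t,y)$ with $0\le t<D$, let $\beta^+_{t,y}$ be the conditional probability that its displacement at time $D$ is at least $d$. Define $\beta^-_{t,y}$ likewise for displacement at most $-d$.

**Lemma B.1.** *For integers $k,d\ge1$,* $\ \mathbb E\big[(\beta^\pm_{t,y})^k\big]\le\big(4D/(kd)\big)^d$.

*Proof.* By symmetry it suffices to treat $\beta^+$ with $y=0$. We may assume $d\le D$, since otherwise $\beta^+=0$. The $k$-th moment is the probability that $k$ walkers, independent given the environment, all finish at sites $\ge d$.

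We use a test function of Bethe-ansatz form (cf. [11]). Order the positions as $y_1\le\dots\le y_k$, and put
$$z=\frac Dd\ge1,\qquad z_a=z+a,\qquad\lambda_a=\sqrt{\frac{z_a+1}{z_a-1}},\qquad W=\prod_{a=1}^k\lambda_a^{y_a}.$$

All walkers have the same parity, so walkers at different sites cannot overtake one another in one step. Suppose $\nu$ walkers share a site. The number $J$ that step left is uniform on $\{0,\dots,\nu\}$, because
$$\int_0^1\binom\nu J\xi^J(1-\xi)^{\nu-J}\,d\xi=\frac1{\nu+1}.$$
These $J$ walkers take the lowest ranks of their group.

The values $z_a$ of the group are $u+1,\dots,u+\nu$ for some $u>0$. By telescoping,
$$\sum_{J=0}^\nu\prod_{i=1}^J(u+i-1)\prod_{i=J+1}^\nu(u+i+1)=\prod_{i=0}^{\nu+1}(u+i)\sum_{J=0}^\nu\frac1{(u+J)(u+J+1)}=(\nu+1)\prod_{i=1}^\nu(u+i).$$
Now $\lambda_a^{\pm1}=(z_a\pm1)/\sqrt{z_a^2-1}$, and different sites act independently. From every configuration, one step therefore multiplies the expectation of $W$ by
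$$\prod_{a=1}^k\frac{z_a}{\sqrt{z_a^2-1}}=\sqrt{\frac{(z+1)(z+k)}{z(z+k+1)}}\le e^{1/(2z)}.$$
At the final time, $\mathbb EW\le e^{d/2}$.

If all walkers finish at sites $\ge d$, then $W\ge(\prod_a\lambda_a)^d$, and
$$\prod_a\lambda_a=\sqrt{\frac{(z+k)(z+k+1)}{z(z+1)}}\ge\frac k{2z}=\frac{kd}{2D}.$$
Markov's inequality and $2\sqrt e<4$ complete the proof. ∎

### 2. Proof of Lemma V.3

Fix an input cell, and an output cell $r\ge2$ places to its right. The other direction is symmetric. Let $\mathcal B$ be the corresponding block of $\mathcal U$. It contains the block of $V$ that we must bound. Let $p$ be the last mode of the input cell, and put $d=(r-1)\ell/4$. The output cell begins at mode $p+4d+1$.

*From intensities to a walk.* Fix a unit vector $v$ in the input cell and follow the intensities of its components through the circuit. A Haar gate sends a nonzero vector in $\mathbb C^2$ to a uniform point on the sphere of the same radius. It therefore splits the incoming intensity in proportions $\xi$ and $1-\xi$, with $\xi$ uniform. This variable is independent of the past and of the other gates in the layer. If the incoming intensity is zero, we draw $\xi$ afresh.

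Label a mode by $y$ when the next layer pairs it within $(y,y+1)$, extending the pairing pattern to all integers and all times. Mode $i$ then has label $i-1$ or $i$. The intensities are the law of a walk whose label changes by $\pm1$ in each layer. For $1\le y\le m-1$ it moves as a free walker. We complete the environment with independent uniform variables.

*Removing the boundaries.* To contribute to $\|\mathcal Bv\|^2$, the walk must travel from a label $\le p$ to a label $\ge p+4d$. It must therefore visit $p+2d$, and afterwards hit $\{p,p+4d\}$. Between those two times it is a free walker.

Let $\beta$ be the maximum of the $6D$ variables $\beta^\pm_{t,y}$ with $0\le t<D$ and $y\in\{p,p+2d,p+4d\}$. Consider a free walker started at $p+2d$ that hits $\{p,p+4d\}$ by time $D$. It either finishes at distance at least $d$ from $p+2d$, or travels back by at least $d$ from the point that it hit. Given the environment, these events have probabilities at most $2\beta$ and $\beta$, by the strong Markov property. Thus $\|\mathcal Bv\|^2\le3\beta$, and Lemma B.1 gives
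$$\mathbb E\|\mathcal Bv\|^{2k}\le6D\cdot3^k\big(4D/(kd)\big)^d .$$

*The operator norm.* Now take $v$ uniform on the unit sphere of the input cell, whose dimension is $\ell'\le\ell$. If $v_*$ is a top right singular vector of $\mathcal B$, then $\|\mathcal Bv\|\ge\|\mathcal B\|\,|\langle v_*,v\rangle|$. Moreover,
$$\mathbb E_v|\langle v_*,v\rangle|^{2k}=\binom{\ell'+k-1}k^{-1}\ge2^{-\ell-k}.$$
It follows that
$$\mathbb E\|\mathcal B\|^{2k}\le6D\cdot2^\ell6^k\big(4D/(kd)\big)^d .$$

Choose $k=\ell/(16A)$. The hypothesis on $\ell$ gives $6D\le2^\ell$, so $6D\cdot2^\ell6^k\le e^{2\ell}$. Since $d\ge r\ell/8$,
$$\frac{4D}{kd}\le\frac{512AD}{r\ell^2}\le\frac{e^{-8K}}r .$$
Also $(r!)^{2Ak}\le r^{r\ell/8}$. Markov's inequality yields
$$\Pr\big[\|\mathcal B\|>(r!)^{-A}\big]\le r^{r\ell/8}\,e^{2\ell}\Big(\frac{e^{-8K}}r\Big)^{r\ell/8}=e^{2\ell-Kr\ell}.$$

At most $n$ input cells are occupied. Summing over these cells, both directions and all $r\ge2$ bounds the failure probability by $4ne^{2\ell-2K\ell}\le ne^{-K\ell}$. ∎
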